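# The token-based central queue without the assignment condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** The token-based central queue of Ayesta, Bodas, Dorsman and Verloop has a product-form stationary distribution when the choice among available tokens satisfies an *assignment condition*. We remove this condition, for queues in which every token holder is served at a positive rate and there is no speed scaling. Our first main result is that, under every assignment rule, the stationary probability of each state lies between two constant multiples of one explicit product form. This holds for all arrival rates at which the product form is summable, outside finitely many hyperplanes. On these hyperplanes we prove the comparison up to a subexponential factor. Our second main result is that the assignment condition is necessary for an exact product form. As an application, we determine the tails of waiting times up to constant factors under rules such as fastest-idle-server-first.

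## 1 Introduction

Product-form stationary distributions are the main exact tool for first-come-first-served (FCFS) systems with compatibility constraints. Ayesta, Bodas, Dorsman and Verloop [6] united two families of such systems, the order-independent queue [15] and the multi-type server model of [16], in the token-based central queue. A customer in this queue needs a compatible token in order to be served. Their main theorem gives a product form under one condition on the service rates and one on the rule that assigns available tokens to arriving customers.

The second condition is restrictive. It determines the rate at which each token is claimed, as a function of all arrival rates. As noted in [6], it already excludes sending a customer to the fastest idle server. It is therefore natural to ask how much of the product form survives under other rules. With two tokens, the rule acts only in the empty state. With three or more, it can act in infinitely many states, and its effect might accumulate along the way to a congested state.

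We show that it does not. Let $w$ be the product form of [6], and let $\pi$ be the stationary distribution under an arbitrary assignment rule. Our first main result (Theorem 4) states that

$$C^{-1}w(x)\le \pi(x)\le C\,w(x)\qquad\text{for all states }x .$$

It holds for any number of tokens, any compatibility structure and any positive order-independent service rates, provided that the arrival rates avoid finitely many hyperplanes. On those hyperplanes we prove that $\log(\pi(x)/w(x))$ is sublinear in the number of customers. Whether it is bounded there remains open.

Our second main result (Theorem 5) is the converse of the theorem of [6]. An exact product form forces the assignment condition, even if it is only required on the states in which all tokens are claimed.

Section 2 discusses related work, and Section 3 describes the model. Section 4 contains the main results, and Section 5 applies them to performance measures. The longer proofs are in the appendices.

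## 2 Related work

The assignment condition comes from [3, 16]. It is shown in [3] that a rule satisfying it always exists. Assigning the longest idle server, which requires a larger state descriptor, also gives a product form [4, 5]. Gardner and Righter [13] treat both mechanisms through order-independent queues and add abandonments. Later extensions include pass-and-swap queues [7, 9] and balanced arrival control [8]. All of these identify special mechanisms with an exact product form.

Less is known for other rules. The closest work is that of Adan, Foley and McDonald [2], who obtain exact asymptotics for a production model with two machines. Their results are sharper than ours for that model, whereas ours cover any number of tokens and all states at once. For servers with fixed speeds, stability can be established without a product form, as in [12, 14].

We use several known ideas. Starting a time-reversed process at a rare state is the approach of [2], and time reversal for FCFS matching is developed in [1]. Our subsystems are induced chains in the sense of [10], and our fluid limits are in the spirit of [12]. The new ingredients are an induction over subsystems, stable or not, and a convexity property of reversed fluid paths. Together they control the likelihood ratio up to a constant.

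## 3 Model description

*Customers and tokens.* There are finitely many customer types and a set $\mathcal T$ of $K$ tokens. Customers of type $c$ arrive as a Poisson process of rate $\lambda_c>0$ and can hold the tokens in a non-empty set $\mathcal T_c$. Each token belongs to some $\mathcal T_c$. We write $S+t$ for $S\cup\{t\}$ and put
$$u(S)=\sum_{c:\,\mathcal T_c\subseteq S}\lambda_c .$$

*Assignment of tokens.* An arriving customer claims a compatible available token if there is one, and waits otherwise. A released token goes to the oldest compatible waiting customer, if any. An *assignment rule* is any choice, possibly random, among the compatible available tokens, based on the customer's type and the set $S$ of claimed tokens. It determines rates $\lambda_t(S)\ge0$ at which tokens $t\notin S$ are claimed, with
$$\sum_{t\notin S}\lambda_t(S)=u(\mathcal T)-u(S). \tag{1}$$

*State descriptor.* As in [6], the state is $x=(T_1,n_1,\dots,T_i,n_i)$. Here $T_1,\dots,T_i$ are the claimed tokens in the order of arrival of their holders. The number $n_j$ counts the waiting customers behind the holder of $T_j$ and ahead of the next holder. We write $S_j=\{T_1,\dots,T_j\}$ and let $\phi(x)$ be the number of customers. Necessarily $n_j=0$ if $u(S_j)=0$.

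*Departure rates.* The holder of $T_j$ departs at rate $\eta(\phi(x))\,(k(S_j)-k(S_{j-1}))$, where $k(\emptyset)=0$ and $\eta>0$. This is the order-independent condition of [6]. We assume throughout that $k$ is strictly increasing, so that every token holder is served. We take $\eta\equiv1$ unless stated otherwise.

*The product form.* The assignment condition reads as follows.

**Condition 1.** The product $\prod_{j=1}^i\lambda_{T_j}(S_{j-1})$ is invariant under permutations of $T_1,\dots,T_i$.

Define positive numbers $\Pi(S)$ and $\lambda^*_t(S)$ by the recursion of [3]:
$$\Pi(\mathcal T)=1,\qquad \Pi(S)=\frac{\sum_{t\notin S}\Pi(S+t)}{u(\mathcal T)-u(S)},\qquad \lambda_t^*(S)=\frac{\Pi(S+t)}{\Pi(S)} .$$
Condition 1 holds if and only if $\lambda_t(S)=\lambda^*_t(S)$ for all $S$ and $t$. Indeed, under Condition 1 the product is a set function which, by (1), obeys the same recursion as $\Pi$. Put
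$$w(x)=\Pi(S_i)\prod_{j=1}^i\frac1{k(S_j)}\Big(\frac{u(S_j)}{k(S_j)}\Big)^{n_j},\qquad w_\eta(x)=w(x)\prod_{l=1}^{\phi(x)}\frac1{\eta(l)} .$$
Theorem 1 of [6] states that a stable queue satisfying Condition 1 has a stationary distribution proportional to $w_\eta$. Note that $w$ does not depend on the rule.

*Further notation.* The *slack* of a token set is $f(S)=k(S)-u(S)$. We write $f>0$ if all non-empty sets have positive slack, which is equivalent to $\sum_x w(x)<\infty$. The model is *tie-free* if
$$f(S)\ne f(S')\qquad\text{whenever } S\subsetneq S' .$$
Since $k$ is strictly increasing, ties occur only on finitely many hyperplanes in the space of arrival rates.

## 4 Stationary distribution

We first reverse time with respect to $w$, in a class of models large enough to support an induction. We then state the comparison theorem and prove the converse of the theorem of [6].

### 4.1 Transition rates and time reversal

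A *system* consists of a finite token set $\mathcal T$, set functions $k$ and $u$, and non-negative rates satisfying (1). We require that

- $k(\emptyset)=u(\emptyset)=b$ for some $b\ge0$;
- $k$ is strictly increasing;
- $u$ is non-decreasing, with $u(S)<u(\mathcal T)$ for $S\neq\mathcal T$.

The queue of Section 3 is a system with $b=0$. We define $\Pi,\lambda^*,w,f$ and ties as before.

We write a state as a word $T_1*^{n_1}\cdots T_i*^{n_i}$ of tokens and *blanks* $*$. The *set* of a letter consists of the tokens at or to the left of it. If $b>0$, the word is preceded by an infinite *reservoir* of blanks, which absorbs any leading blanks. Let $S$ denote the set of claimed tokens.

The *forward process* $X$ has the following transitions. For $b=0$ they are those of [6, Section 4.1].

- A blank is appended at rate $u(S)$, and a token $t\notin S$ at rate $\lambda_t(S)$.
- A token $t$ with set $P+t$, $t\notin P$, is lifted out at rate $k(P+t)-k(P)$ and travels to the right, passing all tokens. It passes a blank with probability $u(Q)/u(Q+t)$, where $Q$ is the set of other tokens to the left of that blank. Otherwise it replaces the blank. If it passes all letters, it becomes available.

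The *reversed process* $Y$ has the following transitions.

- The last letter is deleted at rate $k(S)$.
- A token $t$ with set $P+t$, $t\notin P$, is replaced by a blank at rate $u(P+t)-u(P)$ and travels to the left. An available token $t$ starts to travel from the right end at rate $\lambda_t^*(S)$. When the tokens to its left form the set $Q$, the travelling token passes the next letter with probability $k(Q)/k(Q+t)$, and otherwise stops.

We call transitions of the last kind *moves*. In the empty state, appending or deleting a blank changes nothing. Both processes have total rate $k(S)+u(\mathcal T)-b$.

Give a transition of $Y$ the factor $r=\lambda_t(S)/\lambda_t^*(S)$ if it deletes a token $t$ and leaves the claimed set $S$. Give all other transitions the factor $r=1$. Let $R_s$ be the product of these factors over $[0,s]$. We call $\mathbb E_x[R_s;\Gamma]$ the *weight* of an event $\Gamma$.

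**Lemma 1.** *The process $X$ is irreducible. If $\Gamma$ is a set of paths of $Y$ from $x$ to $y$ on $[0,s]$, and $\Gamma^*$ is the set of their time reversals, then*
$$w(x)\,\mathbb E_x[R_s;\Gamma]=w(y)\,\mathbb P_y(X\in\Gamma^*). \tag{2}$$
*In particular,*
$$\sum_y w(y)\,\mathbb P_y(X_s=x)=w(x)\,\mathbb E_x[R_s]. \tag{3}$$

*Proof.* The total rates agree, so it suffices to check that $w(y)q_X(y,x)=w(x)q_Y(x,y)\,r$ for each transition and its reverse. For an appended letter this follows from
$$w(y*)=w(y)\frac{u(S)}{k(S)},\qquad w(yt)=w(y)\frac{\lambda_t^*(S)}{k(S+t)} .$$

Now let $t$, with set $P+t$, be lifted out of $y$. Suppose that it passes letters whose sets in $x$ are $Q_1,\dots,Q_p$ and replaces a blank with set $Q+t$. In the ratio $w(y)/w(x)$, the token contributes $1/k(P+t)$ and the replaced blank contributes $u(Q+t)$. Each passed letter contributes $k(Q_l)/k(Q_l+t)$. Each passed blank also contributes $u(Q_l+t)/u(Q_l)$, which cancels its passing probability. Hence
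$$\frac{w(y)q_X(y,x)}{w(x)}=\big(u(Q+t)-u(Q)\big)\Big(1-\frac{k(P)}{k(P+t)}\Big)\prod_{l=1}^p\frac{k(Q_l)}{k(Q_l+t)}=q_Y(x,y).$$
If $t$ becomes available instead, the first factor is replaced by $\Pi(S+t)/\Pi(S)=\lambda_t^*(S)$. This proves (2).

Departures lead from any state to the empty state. From there, arrivals lead to a word consisting of all $K$ tokens. Suppose that all tokens are claimed and that the word is $zz'$, where $z'$ contains only tokens. Any token of $z'$ can be sent to the right end, by appending a blank and letting the token replace it. We can therefore extend $z$ by any token of $z'$. If a blank is admissible after $z$, we can also extend $z$ by a blank: append one and send all tokens of $z'$ past it. Once $z$ is the desired word, the remaining tokens are released from right to left. ∎

### 4.2 Subsystems

For non-empty $B\subseteq\mathcal T$, the *subsystem behind $B$* has token set $\mathcal T\setminus B$ and
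$$k^B(D)=k(B\cup D),\qquad u^B(D)=u(B\cup D)-u(B)+k(B),\qquad \lambda^B_t(D)=\lambda_t(B\cup D).$$
Its function $\Pi$ is $\Pi(B\cup\cdot)$, and its slack is $f(B\cup\cdot)-f(B)$. Subsystems of a tie-free system are thus tie-free, although they may be unstable. If the tokens of $B$ come first in $x$, let $x^B$ be the part of $x$ from the first token outside $B$ onwards. It is empty if there is no such token.

Call a system *tame* if $C^{-1}\le\mathbb E_x[R_s]\le C$ for some $C$ and all $x$ and $s$.

**Lemma 2.** *In a tame system there is a function $h$ with $C^{-1}\le h\le C$ and $\mathbb E_x[R_sh(Y_s)]=h(x)$ for all $x$ and $s$. The measure $hw$ is invariant for $X$.*

*Proof.* Let $h_H(x)=H^{-1}\int_0^H\mathbb E_x[R_s]\,ds$. Then $\mathbb E_x[R_sh_H(Y_s)]-h_H(x)=O(s/H)$. Take a pointwise limit along a sequence $H\to\infty$ and use dominated convergence. Invariance follows from (2). ∎

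**Proposition 3.** *Every tie-free system is tame. If moreover $f(S)<0$ for some $S$, then $X$ is transient.*

The proof, given in Appendices A–C, is by induction on $K$. While the tokens of a set $B$ are far ahead of the others, $R_s$ is the weight of the subsystem behind $B$. Lemma 2 then supplies a martingale, so such a period costs a bounded factor however long it lasts. Along fluid paths of $Y$, the size of the state is convex in time, with slopes of the form $-f(B)$. This bounds the number of periods, uniformly over all scales.

### 4.3 Comparison with the product form

We can now state our first main result.

**Theorem 4.** *Consider the token-based central queue under an arbitrary assignment rule, and suppose that $f>0$. Then the queue is positive recurrent, and its stationary distribution $\pi$ has the following properties.*

1. *If the model is tie-free, there is a constant $C$ such that $C^{-1}w(x)\le\pi(x)\le Cw(x)$ for all states $x$.*
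2. *In all cases, $\log(\pi(x)/w(x))=o(\phi(x))$ as $\phi(x)\to\infty$.*

*Proof.* In the tie-free case, Proposition 3 and Lemma 2 give an invariant measure $hw$ with $h$ bounded above and away from zero. This measure is finite, so $X$ is positive recurrent and $\pi$ is proportional to $hw$. The general case is proved in Appendix D. ∎

*Remark 1.* The theorem extends to functions $\eta$ that are eventually constant, after this constant has been absorbed into $k$. Only the rates out of a finite set $F$ change, and they change by positive factors. For $x\notin F$ we have $\pi(x)=\sum_{z\in F,\,y\notin F}\pi(z)q_X(z,y)G^F(y,x)$. The sum is finite, and the Green function $G^F$ of $X$ killed on entering $F$ is unchanged.

### 4.4 Necessity of the assignment condition

Call a state *full* if all tokens are claimed.

**Theorem 5.** *Let $\eta$ be arbitrary and let the queue be positive recurrent. The following are equivalent.*

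- *(a) Condition 1 holds.*
- *(b) $\pi$ is proportional to $w_\eta$.*
- *(c) On full states, $\pi/w_\eta$ depends only on $\mathbf T=(T_1,\dots,T_K)$.*

*If $\eta\equiv1$ and $f>0$, they are also equivalent to:*

- *(d) There are numbers $C(\mathbf T)$ and $a_j(\mathbf T)$ such that $\pi(x)=C(\mathbf T)\prod_j a_j(\mathbf T)^{n_j}$ on full states.*

*Proof.* That (a) implies (b) is the theorem of [6]. Clearly (b) implies (c), and also (d) when $\eta\equiv1$. Under (d), part 2 of Theorem 4 forces $a_j(\mathbf T)=u(S_j)/k(S_j)$ whenever $u(S_j)>0$, which gives (c).

Assume (c) and put $h=\pi/w_\eta$. The identity for single transitions in the proof of Lemma 1 holds for $w_\eta$ if the deletion rate of $Y$ is multiplied by $\eta(\phi(x))$. The balance equation at a non-empty state $x$ therefore reads
$$\eta(\phi(x))k(S)\big(r\,h(x^-)-h(x)\big)+\sum_{\text{moves }x\to y}q_Y(x,y)\big(h(y)-h(x)\big)=0, \tag{4}$$
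where $x^-$ is $x$ without its last letter and $r$ is the factor of this deletion.

At $x=T_1\cdots T_K*$ the first term vanishes. The token $T_K$ moves to every position in the order at a positive rate, and such moves generate all permutations. By the maximum principle, $h$ equals a constant $h_0$ on full states.

Suppose that $h=h_0$ on all states with more than $i$ claimed tokens, and let $x$ have a claimed set $S$ of size $i$. Moves never release a token, so (4) at the state $xt$ gives
$$\lambda_t(S)h(x)=\lambda_t^*(S)h_0\qquad(t\notin S).$$
Summing over $t$ and using (1) gives $h(x)=h_0$, and hence $\lambda_t(S)=\lambda^*_t(S)$. Downward induction on $i$ proves (a). ∎

## 5 Performance analysis and applications

We write $\asymp$ for equality up to constant factors. By Theorem 4, the stationary mean of any non-negative function of the state is comparable to its product-form value, with constants that do not depend on the function. We illustrate this for the time $W_c$ until a type-$c$ customer obtains a token.

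**Corollary 6.** *Suppose that $f>0$ and that the model is tie-free. Under every assignment rule,*
$$\mathbb P(W_c>s)\asymp e^{-f_cs}\quad(s\ge0),\qquad\text{where } f_c=\min_{S\supseteq\mathcal T_c}f(S).$$

*Proof.* Given the state found on arrival, the law of $W_c$ depends only on the service of earlier customers, and not on the rule. Poisson arrivals see time averages. By Theorem 4, it thus suffices to treat a rule satisfying Condition 1, which exists by [3]. For such a rule, [6, Appendix D] gives
$$\mathbb E[e^{-zW_c}]=\pi(\text{empty})\sum_{i=0}^K\sum_{(T_1,\dots,T_i)}\prod_{j=1}^i\frac{\lambda^*_{T_j}(S_{j-1})}{f(S_j)+z\mathbf 1\{\mathcal T_c\subseteq S_j\}} .$$
This is a finite mixture of sums of independent exponential variables with rates $f(S_j)$, $S_j\supseteq\mathcal T_c$. Every superset of $\mathcal T_c$ occurs with positive weight, and the rates within each sum are distinct. ∎

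For servers of speeds $\mu_t>0$, take $k(S)=\sum_{t\in S}\mu_t$. The results then cover FCFS skill-based systems and redundancy with cancel-on-start, under fastest-idle-server-first, any fixed priority list, or uniform choice among idle servers. If the proportions of the customer types are fixed, ties occur for only finitely many values of the total arrival rate.

## A One step of the reversed process

In the appendices, $c$ and $C$ denote positive constants that may change from line to line. Our main tool is (2), a weighted form of the usual time-reversal identity [11].

*Depths.* Give a letter with set $P$ the length $1/k(P)$. The *depth* $v_t(x)$ of a claimed token $t$ is the total length of $t$ and all letters to its right. Available tokens have depth $0$. For $v\in\mathbb R_+^{\mathcal T}$ and non-empty $B\subseteq\mathcal T$, put
$$\Phi_B(v)=\int_0^\infty\big(k(\{t\in B:v_t>a\})-b\big)\,da,\qquad g_B(v)=\min_{t\in B}v_t-\max_{t\notin B}v_t,$$
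where $\max\emptyset=0$. Write $\Phi=\Phi_{\mathcal T}$. These functions are Lipschitz and positively homogeneous, and $\Phi(v)\asymp\max_t v_t$. Moreover, $\Phi\ge\Phi_B$, with equality exactly when $v$ vanishes outside $B$.

For a state $x$ we write $\Phi_B(x)=\Phi_B(v(x))$ and $|x|=\Phi(x)$. Then $|x|\asymp\phi(x)$ and
$$\Phi_B(x)=\sum_{\text{letters}}\frac{k(P\cap B)-b}{k(P)}, \tag{5}$$
where $P$ is the set of the letter.

*Crude bounds.* The *size* of a transition of $Y$ is one plus the number of letters passed, including reservoir blanks. Let $Z_s$ be the total size over $[0,s]$, and let $\bar R_s=\sup_{s'\le s}R_{s'}$. Rates and factors are bounded. Sizes have uniformly geometric tails, because $k$ is strictly increasing. Hence there are $a,C_0>0$ with
$$\mathbb E_x[e^{aZ_s}]\le e^{C_0s},\qquad \mathbb E_x[\bar R_s^2]\le e^{C_0s},$$
and we may assume the second bound for all subsystems too. With $\Lambda=4(C_0+1)/a$, the Cauchy–Schwarz inequality gives
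$$\mathbb E_x\big[\bar R_se^{aZ_s/4};\,Z_s>\Lambda s\big]\le e^{-s}. \tag{6}$$
The same bound holds with $\bar R_s$ replaced by the corresponding quantity of a subsystem defined on the same probability space.

*Steps.* Let $\gamma=1/m$, where $m$ is a large integer. A *step* from $x$ is a run of $Y$ of duration $\ell=\gamma|x|$. Put $\mathcal E=\{Z_\ell\le\Lambda\ell\}$. A transition changes $v$ by at most a constant times its size. On $\mathcal E$ we therefore have $\|v(Y_s)-v(x)\|\le\Lambda'\ell$ for $s\le\ell$, with $\Lambda'$ independent of $\gamma$.

Call $B$ *separated* if $g_B(v(x))\ge\sqrt\gamma\,|x|$. The step is *good* if $\mathcal E$ occurs and
$$|\Phi_B(Y_\ell)-\Phi_B(x)+f(B)\ell|\le\gamma\ell\quad\text{for all separated }B .$$
Otherwise it is *bad*. Finally, call a system *subexponential* if $\sup_x|\log\mathbb E_x[R_s]|=o(s)$.

**Lemma 7.** *Suppose that every system having the same tokens and slack as one of the subsystems is subexponential. For every sufficiently small $\gamma$, the following hold when $|x|$ is large.*

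1. *If $B$ is separated, $Y$ can be coupled with the reversed process $\hat Y$ of the subsystem behind $B$, started at $x^B$, so that on $\mathcal E$ we have $(Y_s)^B=\hat Y_s$ and $R_s=\hat R_s$ for all $s\le\ell$.*
2. *$\mathbb E_x[R_\ell;\text{ the step is bad}]\le e^{-c|x|}$, where $c$ depends on $\gamma$.*

*Proof.* If $B$ is separated, its tokens come first in $x$. They are followed by $k(B)g_B(v(x))-1>\Lambda\ell$ blanks. Moves of tokens in $B$ occur at total rate $u(B)-b$ and never shorten this stretch of blanks. All other transitions have the rates and factors of the subsystem, with the stretch acting as its reservoir. Each uses no more blanks than its size, so the stretch is not exhausted on $\mathcal E$. This proves part 1.

The construction also shows that, on $\mathcal E$, the number $D$ of moves of tokens in $B$ equals a Poisson variable of mean $(u(B)-b)\ell$ that is independent of $\hat Y$. Since $\mathbb E[\hat R_\ell]=e^{o(\ell)}$,
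$$\mathbb E_x\big[R_\ell;\,\mathcal E,\ |D-(u(B)-b)\ell|>\gamma\ell/2\big]\le e^{-c|x|}. \tag{7}$$

For small $|\delta|$, form a second system by replacing $k$ with
$$\tilde k(S)=k(S)+\delta\,(k(S\cap B)-b).$$
Its subsystem behind $B$ has the same slack as before. The coupling applies to it as well, so $\tilde{\mathbb E}_x[\tilde R_\ell;\mathcal E]\le e^{o(\ell)}$.

Along the reversal of a path in $\mathcal E$, the tokens of $B$ always come first. The change of $k$ multiplies their departure rates by $1+\delta$ and leaves all other forward rates unchanged. The likelihood ratio of this forward path is thus $(1+\delta)^De^{-\delta(k(B)-b)\ell}$. By (5),
$$\log\frac{\tilde w(y)}{w(y)}=-\delta\,\Phi_B(y)+O(\delta^2|y|).$$
Apply (2) to both systems. Since $D$ and $|Y_\ell|$ are $O(|x|)$ on $\mathcal E$, we obtain
$$\mathbb E_x[R_\ell e^{\delta\Xi};\mathcal E]\le e^{C_1\delta^2|x|+o(|x|)},\qquad \Xi=D-(k(B)-b)\ell-\Phi_B(Y_\ell)+\Phi_B(x),$$
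where $C_1\ge1$ does not depend on $\delta$ or $\gamma$. Taking $\delta=\pm\gamma^2/(4C_1)$ shows that $\mathcal E\cap\{|\Xi|>\gamma\ell/2\}$ has weight at most $e^{-c|x|}$. Together with (6) and (7), this proves part 2. ∎

## B Sequences of good steps

A *$\gamma$-chain* is a finite sequence of non-zero vectors $v^0,v^1,\dots$ in $\mathbb R_+^{\mathcal T}$ such that $\|v^{j+1}-v^j\|\le\Lambda'\gamma\Phi(v^j)$ and
$$|\Phi_B(v^{j+1})-\Phi_B(v^j)+\gamma f(B)\Phi(v^j)|\le\gamma^2\Phi(v^j)\quad\text{whenever } g_B(v^j)\ge\sqrt\gamma\,\Phi(v^j).$$
The depth vectors along successive good steps form a $\gamma$-chain.

For $\theta>0$, let $B(v)$ be the largest set with $g_B(v)\ge\theta\Phi(v)$. Sets with $g_B(v)>0$ are nested, and their gaps $g_B(v)$ add up to $\max_tv_t$. Hence $B(v)$ is well defined when $\theta$ is small.

**Lemma 8.**

1. *If $f>0$, there is a $\Delta>0$ such that, for small $\gamma$, every $\gamma$-chain satisfies $\Phi(v^{j+m})\le e^{-\Delta}\Phi(v^j)$.*
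2. *If the system is tie-free, there is a $\theta>0$ with the following property. For every sufficiently small $\gamma$ there is an $M$ such that, along any $\gamma$-chain, $B(v^j)$ changes at most $M$ times and*
$$\sum_j\frac1{\Phi(v^j)}\le\frac M{\min_j\Phi(v^j)} .$$

*Proof.* **Fluid paths.** Take at most $3m$ steps of a chain, normalise so that $\Phi(v^0)=1$, place $v^j$ at time $j\gamma$, and interpolate linearly. These paths are uniformly Lipschitz and bounded away from zero. Each of their limits $z$ as $\gamma\to0$ satisfies
$$\frac d{ds}\Phi_B(z(s))=-f(B)\,\Phi(z(s))\quad\text{wherever } g_B(z(s))>0. \tag{8}$$
Call a path satisfying (8) and the same bounds a *fluid path*. On a fixed interval, the fluid paths form a compact set.

Change time by $d\tau=\Phi(z(s))\,ds$. Fix an interior time $\tau_0$, and let $B$ be the support of $z$ at that time. Then $g_B>0$ nearby. So $\Phi_B$ is locally an affine minorant of $\Phi$, with slope $-f(B)$, that touches $\Phi$ at $\tau_0$.

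A continuous function with such a local minorant at every interior point is convex. Otherwise, subtract a chord that it exceeds and consider the leftmost maximiser of the difference. Thus $\Phi$ is convex in $\tau$. It has a subgradient in the finite set $\mathcal F=\{-f(B):B\ne\emptyset\}$ at each interior point, so it is piecewise affine.

In the interior of a piece, $\Phi$ and $\Phi_B$ coincide near $\tau_0$. Hence the support is locally constant there. Returning to the time $s$, we conclude:

> The function $\log\Phi(z(s))$ is convex and piecewise affine. In the interior of each piece, $z$ has a constant support $B$, and the slope is $-f(B)$.

Part 1 follows by compactness, with $\Delta=\frac12\min_{B\ne\emptyset}f(B)$.

**Choice of $\theta$.** Assume that there are no ties. Consider the fluid paths on $[0,3]$ for which $\log\Phi$ is affine, and let $B$ denote the support of such a path on $(0,3)$. We claim that $g_B/\Phi$ is bounded away from zero on $[1,2]$, uniformly over these paths. Otherwise a limit of paths with a common support $B$ would have slope $-f(B)$ and a support $B'\subsetneq B$. This would give $f(B')=f(B)$, a tie. Choose $\theta$ less than half the lower bound, and small enough for $B(v)$ to be defined.

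**Counting changes.** Divide a chain into *windows* of $m$ steps. Let $\beta_i$ be the increment of $\log\Phi$ over window $i$. By compactness and the choice of $\theta$, the following two statements hold for a sufficiently small fixed $\varepsilon>0$ and all sufficiently small $\gamma$.

- (i) For any two consecutive windows there is a $\kappa\in\mathcal F$ with $\beta_i-\varepsilon\le\kappa\le\beta_{i+1}+\varepsilon$.
- (ii) If $\beta_{i-1},\beta_i,\beta_{i+1}$ are all within $\varepsilon$ of one element of $\mathcal F$, then $B(v^j)$ is constant on window $i$, including its endpoints.

For (i), a fluid path has a slope in $\mathcal F$ between its two increments. For (ii), a limit as $\varepsilon,\gamma\to0$ has three equal increments, so that its $\log\Phi$ is affine. We also take $2\varepsilon$ smaller than all distances between distinct elements of $\mathcal F\cup\{0\}$. Note that $0\notin\mathcal F$, because $f(\emptyset)=0$ and there are no ties.

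For each complete window other than the last, let $\kappa_i$ be the least element of $\mathcal F$ that is at least $\beta_i-\varepsilon$. By (i),
$$\kappa_i-\varepsilon\le\beta_{i+1}\le\kappa_{i+1}+\varepsilon .$$
Hence $\kappa_i\le\kappa_{i+1}$. Call window $i$ *calm* if $\kappa_{i-2}=\kappa_{i+1}$. All but at most $3\cdot2^K+5$ windows are calm. On a calm window, (ii) applies. This bounds the number of changes of $B(v^j)$.

Along a run of calm windows, $\log\Phi$ changes by at least $\varepsilon$ per window, always in the same direction. The number of runs is bounded, and so is the variation of $\log\Phi$ within a window. Therefore each interval $[a,2a]$ contains $\Phi(v^j)$ for a bounded number of indices $j$. Summing over dyadic intervals completes the proof. ∎

## C Proof of Proposition 3

We use induction on $K$. For $K=0$ we have $R_s\equiv1$. Let $K\ge1$. By the induction hypothesis, Lemma 7 applies, and Lemma 2 gives a function $h_B$ for the subsystem behind each $B$. We write $h_B(x)$ for $h_B(x^B)$ and $B(x)$ for $B(v(x))$.

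Fix $\gamma\le\theta^2$ small enough for Lemmas 7 and 8. Let $F=\{x:|x|\le L\}$, a finite set. Until $L$ is fixed below, constants do not depend on $L$, provided that it is large.

**A single step.** Let $x\notin F$. The set $B(x)$ is separated. By part 1 of Lemma 7, the bound (6) and tameness of the subsystem,
$$c\le\mathbb E_x[R_s]\le C\qquad(s\le\gamma|x|). \tag{9}$$
Define
$$p(x,y)=\frac{\mathbb E_x[R_\ell\,h_{B(x)}(Y_\ell);\ \text{good},\ Y_\ell=y]}{h_{B(x)}(x)} .$$
Lemmas 2 and 7 and the bound (6) give $1-C/|x|\le\sum_yp(x,y)\le1$.

**The process before it reaches $F$.** Let $\tau_0=0$ and $\tau_{j+1}=\tau_j+\gamma|Y_{\tau_j}|$. Stop at the first $\tau_j$ with $Y_{\tau_j}\in F$, and call this time $\sigma$ ($\sigma=\infty$ if there is none). We claim that $L$ can be chosen so that, for all $x$, $y$ and $H$,
$$c\le\mathbb E_x[R_{H\wedge\sigma}]\le C, \tag{10}$$
$$\int_0^\infty\mathbb E_x[R_s;\,Y_s=y,\ s<\sigma]\,ds\le C(1+|y|)^2. \tag{11}$$

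Let $\rho$ be the first $\tau_j$ such that $Y_{\tau_j}\in F$ or $\tau_{j+1}>H$. By (9), it suffices to prove (10) with $\rho$ in place of $H\wedge\sigma$.

The weight of good steps through given states $x_0,\dots,x_j$ equals
$$\prod_{i<j}p(x_i,x_{i+1})\cdot\prod_{i<j}\frac{h_{B(x_i)}(x_i)}{h_{B(x_i)}(x_{i+1})} .$$
By Lemma 8, the second product telescopes into at most $M+1$ ratios. It therefore lies in $[A^{-1},A]$, for a constant $A$ independent of $L$ and $j$.

Consider the Markov chain with kernel $p$, killed with the missing probability and stopped on entering $F$. Along each of its trajectories, the sum of $1/|x_j|$ over the states outside $F$ is at most $M/L$. Its probability of being killed is thus at most $CM/L$. Consequently
$$A^{-1}(1-CM/L)\le\mathbb E_x[R_\rho;\ \text{all steps before $\rho$ are good}]\le A \tag{12}$$
and
$$\sum_j\mathbb E_x\Big[\frac{R_{\tau_j}}{|Y_{\tau_j}|};\ \tau_j<\sigma,\ \text{the first $j$ steps are good}\Big]\le\frac{AM}L. \tag{13}$$
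By (13) and part 2 of Lemma 7, the total weight of paths stopped at the end of their first bad step is at most $CAM/L$. Fix $L$ so that this bound and $CM/L$ are at most $1/2$.

The lower bound in (10) now follows from (12). For the upper bound, let $U$ be the supremum of $\mathbb E_x[R_\rho]$ over all $x$ and all horizons up to $H$. It is finite by the crude bounds. Restarting after the first bad step gives $U\le A+U/2$, so $U\le2A$.

For (11), note that every $x\notin F$ satisfies
$$\int_0^{\gamma|x|}\mathbb E_x[R_s;Y_s=y]\,ds\le\frac{C(1+|y|)^2}{|x|} .$$
For $|x|\le2|y|$ this follows from (9). For $|x|>2|y|$ it follows from (6), because $y$ cannot be reached on $\mathcal E$. By (13), the steps up to and including the first bad one contribute at most $C(1+|y|)^2$ to (11). Restart after that step, first with a finite horizon, as above. This proves (11).

**Reduction to $F$.** By (10) and the strong Markov property, it remains to bound $\mathbb E_z[R_s]$ above and below for $z\in F$, uniformly in $s$. Lemma 1 gives $\mathbb E_z[R_1;Y_1=y]>0$ for all $z$ and $y$. For the lower bound it is therefore enough to find a finite set $F'$ with
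$$\inf_s\max_{y\in F'}\mathbb E_y[R_s]>0. \tag{14}$$
Times $s\le1$ are covered by the event that no transition occurs. Since there are no ties, one of the following two cases applies.

**The case $f>0$.** Here $w$ is summable, and (3) gives
$$\sum_xw(x)\,\mathbb E_x[R_s]=\sum_xw(x).$$
This bounds $\mathbb E_z[R_s]$ from above on $F$, and hence everywhere by (10). A fixed finite set $F'$ then carries at least half of the left-hand side for all $s$. This proves (14).

**The case $f(S)<0$ for some $S$.** Let $y$ consist of the tokens of $S$ followed by $n$ blanks. Then $w(y)$ grows exponentially in $n$, while $|y|$ grows linearly. Let $G$ be the Green function of $X$, and $G^F$ that of $X$ killed on entering $F$. A path of $Y$ that avoids $F$ on $[0,s]$ has $s<\sigma$. By (2) and (11),
$$w(y)\,G^F(y,y')\le C(1+|y|)^2w(y')\qquad(y'\notin F).$$
We also have $\sum_{y'}w(y')q_X(y',z)\le Cw(z)$, by the proof of Lemma 1. Therefore
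$$\mathbb P_y(X\text{ hits }F)=\sum_{y'\notin F,\,z\in F}G^F(y,y')\,q_X(y',z)\le\frac{C(1+|y|)^2}{w(y)} .$$
For large $n$ this is at most $1/2$, so $X$ is transient. Moreover $G(y,y)\le G^F(y,y)+\frac12G(y,y)$, which gives $G(y,y)\le C(1+|y|)^2$.

For $z,z'\in F$, the function $s\mapsto\mathbb E_z[R_s;Y_s=z']$ is bounded and integrable, by (2) and transience. Decompose $\mathbb E_z[R_s]$ at the last exit of $Y$ from $F$. The weight after that exit is bounded by (10). Hence $\sup_s\mathbb E_z[R_s]<\infty$.

Finally, $Y$ makes no transition during $[\sigma,\sigma+1]$ with probability bounded away from zero. Using (2) and $G(z,y)\le G(y,y)$, we get
$$\mathbb E_y[R_\sigma;\sigma<\infty]\le C\sum_{z\in F}\int_0^\infty\mathbb E_y[R_s;Y_s=z]\,ds=C\sum_{z\in F}\frac{w(z)G(z,y)}{w(y)}\le\frac{C(1+|y|)^2}{w(y)} .$$
For large $n$, this is less than half the lower bound in (10). Since
$$\mathbb E_y[R_s]\ge\mathbb E_y[R_{s\wedge\sigma}]-\mathbb E_y[R_\sigma;\sigma<\infty],$$
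we obtain (14) with $F'=\{y\}$. ∎

## D Completion of the proof of Theorem 4

We now allow ties.

**Lemma 9.** *Every system is subexponential.*

*Proof.* Replace $k$ by $\tilde k=k+\delta(k-b)$. For all small $\delta>0$ the new system is tie-free, and hence tame. The likelihood ratio of a forward path is $e^{O(\delta(s+Z_s))}$. Along the path, $\log(\tilde w/w)$ changes by $O(\delta Z_s)$. By (2), the weights of a reversed path in the two systems therefore differ by a factor $e^{O(\delta(s+Z_s))}$.

The constant $\Lambda$ in (6) can be chosen uniformly for $\delta\in[0,1]$. It follows that
$$(c_\delta-e^{-s})\,e^{-C\delta s}\le\mathbb E_x[R_s]\le C_\delta\, e^{C\delta s}+e^{-s},$$
with $C$ independent of $\delta$. Let $s\to\infty$ and then $\delta\to0$. ∎

Suppose that $f>0$. By Lemma 9, Lemma 7 applies. Fix a small $\gamma$. A *round* from $x$ consists of $m$ steps, but is stopped at the end of the first bad step if there is one. Its duration $\omega$ is at most $C_2|x|$, and each of its steps starts at a state of size comparable to $|x|$. Call the round good if all $m$ steps are good.

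By Lemmas 7 and 9, good rounds have total weight $e^{o(|x|)}$, as both an upper and a lower estimate. By part 1 of Lemma 8, they end with $|Y_\omega|\le e^{-\Delta}|x|$. For small $\varepsilon>0$, Lemmas 7 and 9 and the bound (6) show that the other rounds contribute at most $e^{-c|x|}$ to $\mathbb E_x[R_\omega e^{\varepsilon|Y_\omega|}]$. Thus, for every small $\varepsilon>0$ and all $x$ outside a finite set $F_\varepsilon$,
$$\mathbb E_x[R_\omega e^{\varepsilon|Y_\omega|}]\le\tfrac12e^{\varepsilon|x|},\qquad \mathbb E_x[R_\omega e^{-\varepsilon|Y_\omega|};\text{ good}]\ge e^{-\varepsilon|x|}. \tag{15}$$

**Upper bound.** Let $U$ be the supremum of $e^{-\varepsilon|x|}\mathbb E_x[R_s]$ over all $x$ and $s\le H$. It is finite by the crude bounds. We estimate this expression in three cases.

- For $x\in F_\varepsilon$, it is bounded independently of $H$, by (3) and the summability of $w$.
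- For $s\le C_2|x|$, it is bounded independently of $H$, by Lemma 9.
- In the remaining case it is at most $U/2$, by (15) and the Markov property at $\omega$.

Hence $\mathbb E_x[R_s]\le C_\varepsilon e^{\varepsilon|x|}$ for all $x$ and $s$.

By (3), the measure obtained by running $X$ from $w$ is dominated at all times by $C_\varepsilon w(x)e^{\varepsilon|x|}$. This function is summable for small $\varepsilon$, and the total mass of the measure is conserved. So $X$ is positive recurrent. Letting $s\to\infty$ in (3) gives $\pi(x)\le C_\varepsilon'w(x)e^{\varepsilon|x|}$.

**Lower bound.** Put $h=\pi/w$. By (2), $R_sh(Y_s)$ is a martingale. Optional stopping at the bounded time $\omega$ gives
$$h(x)\ge\mathbb E_x[R_\omega h(Y_\omega);\text{ good}].$$
The function $h$ is positive on the finite set $F_\varepsilon$, and good rounds reduce $|x|$ by a fixed factor. The second inequality in (15) and induction on $|x|$ therefore give $h(x)\ge c_\varepsilon e^{-\varepsilon|x|}$.

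Since $\varepsilon$ is arbitrarily small and $|x|\asymp\phi(x)$, this proves part 2 of Theorem 4. ∎
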